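\documentclass[11pt,a4paper]{article}

\usepackage[a4paper,margin=2.5cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[utf8]{inputenc}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\imp}{\mathbin{\rightarrow}}
\newcommand{\Luk}{\textnormal{\L}}
\newcommand{\SL}{\mathrm{S5}(\mathcal{L})}
\newcommand{\SLk}{\mathrm{S5}_k(\mathcal{L})}

\begin{document}

\title{Standard completeness of S5-modal \L ukasiewicz logics\\ by propositional reduction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
Castaño, Díaz Varela and Savoy proved that the S5-modal \L ukasiewicz calculus is finitely strongly complete for its standard semantics, and that one infinitary rule makes it strongly complete. We obtain both theorems, and their versions for universes of bounded size, from one short reduction to propositional \L ukasiewicz logic. The reduction uses a derived rule for discharging witnesses and the elimination of variables from linear inequalities. No representation theorem for monadic MV-algebras and no construction of prelinear theories is needed.
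\end{abstract}

\section{Introduction}

The one-variable monadic fragment of first-order \L ukasiewicz logic can be presented as an S5-modal logic, as Hájek did in \cite{Hajek98}. Let us fix the definitions. The set $Fm$ of formulas is generated from a countably infinite set $Prop$ of variables by the propositional connectives $\wedge,\vee,*,\imp,0,1$ and the unary connectives $\square,\lozenge$. We abbreviate $\varphi \imp 0$ by $\neg\varphi$, the formula $(\varphi\imp\psi)\wedge(\psi\imp\varphi)$ by $\varphi\equiv\psi$, and the $*$-product of $n$ copies of $\varphi$ by $\varphi^n$. In the standard algebra $[0,1]_\Luk$ the operations $\wedge,\vee$ are $\min,\max$, and
\[
a*b := \max(0,a+b-1), \qquad a\imp b := \min(1,1-a+b).
\]
A {\em structure} is a pair $\mathbf{K} = \langle X,e\rangle$ with $X \neq \emptyset$ and $e\colon X\times Prop\to[0,1]$. Truth values at $x \in X$ are given by $\|p\|_{\mathbf{K},x} := e(x,p)$, by the operations of $[0,1]_\Luk$, and by
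\[
\|\square\psi\|_{\mathbf{K},x} := \inf_{y\in X}\|\psi\|_{\mathbf{K},y}, \qquad \|\lozenge\psi\|_{\mathbf{K},x} := \sup_{y\in X}\|\psi\|_{\mathbf{K},y}.
\]
A {\em model} of $\Gamma\subseteq Fm$ is a structure in which all members of $\Gamma$ have value $1$ everywhere. The notation $\Gamma\vDash\varphi$ means that all models of $\Gamma$ are models of $\varphi$, and $\Gamma\vDash_k\varphi$, for $k \geq 1$, means that this is so for the models with $|X|\le k$. These two relations are the logics $\mathrm{S5}([0,1]_\Luk)$ and $\mathrm{S5}_k([0,1]_\Luk)$ of \cite{CDVS24}.

Call the formulas $\square\psi$ and $\lozenge\psi$ {\em modal atoms}, and call a formula {\em rigid} if it is built from modal atoms with propositional connectives. The calculus $\SL$ has the rules Modus Ponens and Necessitation (from $\varphi$ infer $\square\varphi$). Its axioms are all instances of the axioms of the propositional \L ukasiewicz calculus $\mathcal{L}$ together with the following, for $\varphi$ arbitrary and $\nu$ rigid:
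\begin{itemize}\itemsep0em
\item[(A1)] $\square\varphi\imp\varphi$,
\item[(A2)] $\varphi\imp\lozenge\varphi$,
\item[(A3)] $\square(\nu\imp\varphi)\imp(\nu\imp\square\varphi)$,
\item[(A4)] $\square(\varphi\imp\nu)\imp(\lozenge\varphi\imp\nu)$,
\item[(A5)] $\square(\varphi\vee\nu)\imp(\square\varphi\vee\nu)$,
\item[(A6)] $\lozenge(\varphi*\varphi)\equiv(\lozenge\varphi*\lozenge\varphi)$.
\end{itemize}
Derivability in $\SL$ is denoted by $\vdash$.

Weak completeness goes back to Rutledge \cite{Rutledge59}. In \cite{CDVS24} Castaño, Díaz Varela and Savoy showed that $\vdash$ and $\vDash$ agree on finite sets of premises, and that they agree on all sets once an infinitary rule is added. They also proved both statements for $\vDash_k$, with one more axiom schema. Their finitary theorem rests on the functional representation of finitely subdirectly irreducible monadic MV-algebras from \cite{CCDVR21} and on a finite embeddability argument. Their infinitary theorem has a separate proof: transfinite inductions on derivations lead to a prelinear extension theorem in the style of Ku\l acka \cite{Kulacka18}, which is combined with a representation of simple algebras. Bounded universes call for a third representation, obtained by amalgamating MV-chains.

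In this article we prove the same four results (Theorems \ref{thm:finite}, \ref{thm:finite-k}, \ref{thm:strong} and \ref{thm:strong-k}) from a single reduction. Treating modal atoms as propositional variables, we ask which assignments of values to the relevant modal atoms come from a model of $\Gamma$. It is enough that each infimum and supremum be attained at some point compatible with $\Gamma$. This condition is expressed by a set $\Theta$ of rigid formulas, finite when $\Gamma$ is, and the main observation is that these formulas are derivable from $\Gamma$. If $\Gamma\vDash\varphi$, then $\square\varphi$ is a propositional consequence of $\Theta$, and the rest is propositional logic. The representation theorems for algebras are neither used nor reproved.

Several ingredients come from earlier work. Models made of propositional valuations are used by Hansoul and Teheux \cite{HT06} and by Caicedo and Rodríguez \cite{CR15}. Lemma \ref{lem:witness} is a syntactic form of the identity $\exists((\exists a\imp a)^n)=1$, which \cite{CDVS24} uses to find witnesses (see also \cite{CCDVR17}). Lemma \ref{lem:projection} is the known uniform deductive interpolation property of $\mathcal{L}$ with its usual geometric proof (see \cite{Mundici11,GMT17}). Interpolation has been applied to one-variable fragments by Cintula, Metcalfe and Tokuda \cite{CMT24}, who need properties of Craig type that $\mathcal{L}$ lacks. The approximating formulas in Lemma \ref{lem:limit} are essentially Hay's \cite{Hay63}. All of these lemmas are proved below.

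Apart from the compactness of powers of $[0,1]$, we assume only two textbook facts, both about the non-modal calculus $\mathcal{L}$ (see \cite[Sections 3.2 and 2.2]{Hajek98}).
\begin{itemize}\itemsep0em
\item[(P1)] If $\Delta$ is finite and every valuation in $[0,1]_\Luk$ giving value $1$ to all members of $\Delta$ gives value $1$ to $\chi$, then $\chi$ is derivable from $\Delta$ in $\mathcal{L}$.
\item[(P2)] If $\chi$ is derivable from $\Delta\cup\{\alpha\}$ in $\mathcal{L}$, then $\alpha^n\imp\chi$ is derivable from $\Delta$ in $\mathcal{L}$ for some $n\ge1$.
\end{itemize}

\section{Finitary calculi for $[0,1]_\Luk$}

\subsection{Auxiliary results}

This section contains the reduction. We first describe when a set of valuations behaves as a structure, then prove one lemma about derivations and one about truth functions, and finally combine them. Sets of premises may be infinite, so that the results also serve in Section \ref{sec:infinitary}.

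\subsubsection*{Valuations and structures}

Let $M$ be the set of modal atoms. For $\Delta\subseteq Fm$, let $M(\Delta)$ be the set of modal atoms that occur, at any depth, as subformulas of members of $\Delta$. Every formula is, in a unique way, a propositional formula over $Prop\cup M$. Thus a {\em valuation}, by which we mean an arbitrary map $x\colon Prop\cup M\to[0,1]$, extends to $Fm$ through the operations of $[0,1]_\Luk$. We write $[\Delta]$ for the set of valuations that give value $1$ to all members of $\Delta$, and $\Delta\vDash_\Luk\chi$ for $[\Delta]\subseteq[\chi]$. We write $x\sim y$ when $x$ and $y$ agree on $M$. The valuations form the compact space $[0,1]^{Prop\cup M}$. Each map $x\mapsto x(\chi)$ is continuous, so the sets $[\Delta]$ and the classes of $\sim$ are closed.

By (P1), if $\Gamma\vdash\delta$ for all $\delta$ in a finite set $\Delta$ and $\Delta\vDash_\Luk\chi$, then $\Gamma\vdash\chi$. We often use this without comment.

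To each $\mu\in M$ we attach two formulas $t_\mu$ and $w_\mu$:
\[
t_{\square\psi} := \square\psi\imp\psi, \qquad w_{\square\psi} := \psi\imp\square\psi, \qquad
t_{\lozenge\psi} := \psi\imp\lozenge\psi, \qquad w_{\lozenge\psi} := \lozenge\psi\imp\psi .
\]
Each $t_\mu$ is an axiom. A valuation in $[w_\mu]$ is a {\em witness} for $\mu$. Given $\Sigma\subseteq M$, a non-empty set $X$ of valuations is {\em $\Sigma$-adequate} if its members agree on $M$ and, for every $\mu\in\Sigma$, it is included in $[t_\mu]$ and contains a witness for $\mu$. We let $\mathbf{K}_X := \langle X,e\rangle$, where $e(x,p) := x(p)$.

\begin{lemma}\label{lem:truth}
If $X$ is $\Sigma$-adequate and $M(\{\chi\})\subseteq\Sigma$, then $\|\chi\|_{\mathbf{K}_X,x}=x(\chi)$ for all $x\in X$.
\end{lemma}

\begin{proof}
We use induction on $\chi$; only modal atoms need attention. Let $\chi=\square\psi$ and let $c$ be the common value of $y(\chi)$ for $y\in X$. Since $X\subseteq[t_\chi]$, we have $c\le y(\psi)$ for all $y\in X$, with equality when $y$ is a witness for $\chi$. Hence $c=\min_{y \in X} y(\psi)$, which is $\|\chi\|_{\mathbf{K}_X,x}$ by the induction hypothesis. For $\chi=\lozenge\psi$ reverse the inequality and take the maximum.
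\end{proof}

\subsubsection*{Discharging a witness}

The next lemma says that $w_\mu$ may be assumed for free when proving a rigid formula. It uses two derived rules, which come from Necessitation and (A3), (A4). For rigid $\nu$:
\[
(\mathrm{R}\square)\ \ \text{from } \nu\imp\psi \text{ infer } \nu\imp\square\psi; \qquad\quad
(\mathrm{R}\lozenge)\ \ \text{from } \psi\imp\nu \text{ infer } \lozenge\psi\imp\nu .
\]

\begin{lemma}\label{lem:witness}
Let $\mu\in M$ and let $\nu$ be rigid. If $\Gamma\vdash\delta$ and $\delta\wedge w_\mu\vDash_\Luk\nu$, then $\Gamma\vdash\nu$.
\end{lemma}

\begin{proof}
Put $w := w_\mu$ and $\sigma := \lozenge w$, and write $\alpha\le\beta$ for $\vdash\alpha\imp\beta$. By (A2), $w\le\sigma$. We first show that $\vdash\sigma$, using the following identities of $[0,1]_\Luk$:
\[
(a\imp b)\imp b=a\vee b, \qquad a*(a\imp b)=a\wedge b, \qquad a\imp(a*b)=\neg a\vee b .
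\]
\begin{itemize}
\item Let $\mu=\square\psi$. Then $\sigma\imp\mu\le w\imp\mu\le\psi\vee\mu\le\psi$. Rule $(\mathrm{R}\square)$ gives $\sigma\imp\mu\le\mu$, that is, $\vdash\sigma\vee\mu$. As $\mu\le w\le\sigma$, we get $\vdash\sigma$.
\item Let $\mu=\lozenge\psi$. Then $\psi\le\mu\wedge\psi\le\mu*w\le\mu*\sigma$. Rule $(\mathrm{R}\lozenge)$ gives $\mu\le\mu*\sigma$, that is, $\vdash\neg\mu\vee\sigma$. As $\neg\mu\le w\le\sigma$, we get $\vdash\sigma$.
\end{itemize}
Now let $\rho_0 := w$ and $\rho_{j+1} := \rho_j*\rho_j$. From $\vdash\lozenge\rho_0$ and (A6) we obtain $\vdash\lozenge\rho_j$ for all $j$. By (P1) and (P2), some formula $w^n\imp\nu$ is derivable from $\delta$. Hence $\Gamma\vdash\rho_j\imp\nu$ when $2^j\ge n$. Then $\Gamma\vdash\lozenge\rho_j\imp\nu$ by $(\mathrm{R}\lozenge)$, and so $\Gamma\vdash\nu$.
\end{proof}

\subsubsection*{Eliminating the variables}

\begin{lemma}\label{lem:projection}
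For every formula $\delta$ there is a rigid formula $\delta^\sharp$ such that
\[
[\delta^\sharp]=\{u : u\sim x \text{ for some } x\in[\delta]\}.
\]
\end{lemma}

\begin{proof}
Suppose $\delta$ is built propositionally from $p_1,\dots,p_r\in Prop$ and $\mu_1,\dots,\mu_s\in M$, and let $F\colon[0,1]^{r+s}\to[0,1]$ be its truth function. Let $Q \subseteq [0,1]^s$ be the projection of $F^{-1}(1)$ to the last $s$ coordinates. We need a formula in $\mu_1,\dots,\mu_s$ that has value $1$ exactly on $Q$.

All affine functions in this proof have integer coefficients and integer constant term. A {\em cell} is a subset of a unit cube defined by finitely many inequalities $f\ge0$ with $f$ affine. Each binary connective is the minimum or the maximum of two affine functions. So, by induction on $\delta$, the cube is covered by finitely many cells on each of which $F$ is affine. Therefore $F^{-1}(1)$ is a finite union of cells.

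Deleting a coordinate $z$ maps a cell onto a cell, by Fourier--Motzkin elimination. Namely, list $0\le z\le1$ among the inequalities, keep those not involving $z$, and replace the others by the inequalities $bg\le ah$, one for each pair $g\le az$, $bz\le h$ with $a,b>0$ and $g,h$ independent of $z$. Hence $Q=\bigcup_i\bigcap_j\{f_{ij}\ge0\}$ for finitely many affine functions $f_{ij}$.

For affine $f$, the truncation $\tau(f) := \min(1,\max(0,f))$ is the truth function of a formula (this is the linear case of McNaughton's theorem; see \cite{CDM00}). Indeed, $f$ arises from an integer constant by repeatedly adding terms $z$, each a coordinate or one minus a coordinate. The truncation of an integer is $0$ or $1$, and for $z\in[0,1]$ we have
\[
\tau(f+z)=(\neg\tau(f)\imp z)*\tau(f+1),
\]
as one checks in the four cases $f\le-1$, $-1\le f\le0$, $0\le f\le1$ and $1\le f$.

Let $\theta_{ij}$ be a formula in $\mu_1,\dots,\mu_s$ with truth function $\tau(1+f_{ij})$. It has value $1$ exactly where $f_{ij}\ge0$, so we may take $\delta^\sharp := \bigvee_i\bigwedge_j\theta_{ij}$. (Empty joins are $0$ and empty meets are $1$.)
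\end{proof}

\subsubsection*{The reduction}

\begin{lemma}\label{lem:reduction}
For $\Gamma\cup\{\varphi\}\subseteq Fm$ there is a set $\Theta$ of rigid formulas, finite if $\Gamma$ is finite, such that:
\begin{enumerate}[$(1)$]\itemsep0em
\item $\Gamma\vdash\theta$ for every $\theta\in\Theta$;
\item for every $u\in[\Theta]$ there is a compact $M(\Gamma\cup\{\square\varphi\})$-adequate set $X\subseteq[\Gamma]$ whose members agree with $u$ on $M$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $\Sigma := M(\Gamma\cup\{\square\varphi\})$ and $\Delta := \Gamma\cup\{t_\mu:\mu\in\Sigma\}$. For each finite $D\subseteq\Delta$ fix a conjunction $\delta_D$ of its members, and let
\[
\Theta := \{(\delta_D\wedge w_\mu)^\sharp : D\subseteq\Delta \text{ finite},\ \mu\in\Sigma\}.
\]
This set is finite if $\Gamma$ is. Since $\Gamma\vdash\delta_D$ and $\delta_D\wedge w_\mu\vDash_\Luk(\delta_D\wedge w_\mu)^\sharp$, Lemma \ref{lem:witness} gives (1).

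For (2), let $u\in[\Theta]$ and take the compact set $X := \{x\in[\Delta]: x\sim u\}$. Fix $\mu\in\Sigma$. By Lemma \ref{lem:projection}, the closed set $\{x\in[\delta_D\wedge w_\mu]: x\sim u\}$ is non-empty for each finite $D \subseteq \Delta$. These sets shrink as $D$ grows, so by compactness they have a common point. That point lies in $X$ and is a witness for $\mu$. In particular $X\neq\emptyset$, because $\square\varphi\in\Sigma$. Thus $X$ is $\Sigma$-adequate.
\end{proof}

\begin{corollary}\label{cor:reduction}
If $\Gamma\vDash\varphi$, there is a set $\Theta$, finite if $\Gamma$ is finite, such that $\Gamma\vdash\theta$ for all $\theta\in\Theta$ and $\Theta\vDash_\Luk\square\varphi$.
\end{corollary}

\begin{proof}
Take $\Theta$ from Lemma \ref{lem:reduction}, let $u\in[\Theta]$, and take $X$ as in (2). By Lemma \ref{lem:truth}, $\mathbf{K}_X$ is a model of $\Gamma$, hence of $\varphi$, and $u(\square\varphi)=x(\square\varphi)=\|\square\varphi\|_{\mathbf{K}_X,x}=1$ for any $x\in X$.
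\end{proof}

\subsection{Finite strong completeness}

The first completeness theorem \cite[Theorem 2.12]{CDVS24} now follows.

\begin{theorem}\label{thm:finite}
For finite $\Gamma\cup\{\varphi\}\subseteq Fm$, we have $\Gamma\vdash\varphi$ if and only if $\Gamma\vDash\varphi$.
\end{theorem}

\begin{proof}
The rules, the axioms of $\mathcal{L}$, (A1) and (A2) are plainly sound. A rigid formula has the same value $c$ at all points of a structure. The maps $a\mapsto c\imp a$, $a\mapsto a\vee c$ and $a\mapsto a*a$ are continuous and non-decreasing, so they preserve non-empty infima and suprema. Likewise $a\mapsto a\imp c$ turns suprema into infima. Hence (A3)--(A6) are sound.

Conversely, let $\Gamma\vDash\varphi$. The set $\Theta$ of Corollary \ref{cor:reduction} is finite, so $\Gamma\vdash\square\varphi$ by (P1), and $\Gamma\vdash\varphi$ by (A1).
\end{proof}

\subsection{Universes of bounded size}

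Fix $k\ge1$. The calculus $\SLk$, whose derivability relation we write $\vdash_k$, is $\SL$ with the additional schema
\begin{equation}
\Bigl(\bigwedge_{1\le i<j\le k+1}\square(\varphi_i\vee\varphi_j)\Bigr)\imp\bigvee_{i=1}^{k+1}\square\varphi_i. \tag{$W_k$}
\end{equation}
We show that certain instances of it allow an adequate set to be cut down to $k$ points. For $\Sigma\subseteq M$, let $\Omega(\Sigma)$ consist of the instances of $(W_k)$ with
\[
\varphi_i := w_{\mu_i}\imp\bigvee_{j\ne i}w_{\mu_j} \qquad (1\le i\le k+1),
\]
where $\mu_1,\dots,\mu_{k+1}$ range over $\Sigma$. This set is finite if $\Sigma$ is.

\begin{lemma}\label{lem:width}
Let $\Sigma=M(\Delta)$ for some $\Delta\subseteq Fm$, and let $X$ be a compact $\Sigma$-adequate set such that $\mathbf{K}_X$ is a model of $\Omega(\Sigma)$. Then $X$ has a $\Sigma$-adequate subset with at most $k$ elements.
\end{lemma}

\begin{proof}
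Let $\Sigma_0\subseteq\Sigma$ be finite, and let $Y\subseteq X$ be a set of least size containing a witness for each member of $\Sigma_0$. Suppose $Y$ has distinct elements $x_1,\dots,x_{k+1}$. By minimality, for each $i$ there is $\mu_i\in\Sigma_0$ whose only witness in $Y$ is $x_i$. Form the $\varphi_i$ from these $\mu_i$. Lemma \ref{lem:truth} applies to them and gives
\[
\|\varphi_i\|_{\mathbf{K}_X,x_i}=\max_{j\ne i}x_i(w_{\mu_j})<1,
\]
so each $\square\varphi_i$ has value less than $1$. For $i\ne j$, the value of $\varphi_i\vee\varphi_j$ at any point is at least that of $(w_{\mu_i}\imp w_{\mu_j})\vee(w_{\mu_j}\imp w_{\mu_i})$, which is $1$. Thus a member of $\Omega(\Sigma)$ fails in $\mathbf{K}_X$. This contradiction shows that $|Y|\le k$.

Consequently the closed sets $\{(x_1,\dots,x_k)\in X^k : \text{some } x_i \text{ is a witness for } \mu\}$, for $\mu\in\Sigma$, have the finite intersection property. They have a common point in the compact space $X^k$, and its coordinates form the required subset.
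\end{proof}

\begin{corollary}\label{cor:reduction-k}
If $\Gamma\vDash_k\varphi$, there is a set $\Theta$, finite if $\Gamma$ is finite, such that $\Gamma\vdash_k\theta$ for all $\theta\in\Theta$ and $\Theta\vDash_\Luk\square\varphi$.
\end{corollary}

\begin{proof}
Put $\Sigma := M(\Gamma\cup\{\square\varphi\})$ and apply Lemma \ref{lem:reduction} to $\Gamma\cup\Omega(\Sigma)$ and $\varphi$. The resulting set $\Theta$ is finite if $\Gamma$ is, and its members are derivable from $\Gamma$ in $\SLk$. Let $u\in[\Theta]$ and take $X$ as in (2). Then $X$ is $\Sigma$-adequate, and $\mathbf{K}_X$ is a model of $\Omega(\Sigma)$ by Lemma \ref{lem:truth}. Lemma \ref{lem:width} gives a $\Sigma$-adequate $Y\subseteq X \subseteq [\Gamma]$ with $|Y|\le k$. By Lemma \ref{lem:truth} again, $\mathbf{K}_Y$ is a model of $\Gamma$, hence of $\varphi$, and $u(\square\varphi)=\|\square\varphi\|_{\mathbf{K}_Y,y}=1$ for any $y\in Y$.
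\end{proof}

This yields \cite[Theorem 2.18]{CDVS24}.

\begin{theorem}\label{thm:finite-k}
For finite $\Gamma\cup\{\varphi\}\subseteq Fm$, we have $\Gamma\vdash_k\varphi$ if and only if $\Gamma\vDash_k\varphi$.
\end{theorem}

\begin{proof}
In a structure with at most $k$ points, two of any $k+1$ formulas, say $\varphi_i$ and $\varphi_j$, attain their minima at the same point. Then $\square(\varphi_i\vee\varphi_j)$ and $\square\varphi_i\vee\square\varphi_j$ have the same value, so $(W_k)$ is sound. Completeness follows from Corollary \ref{cor:reduction-k}, (P1) and (A1).
\end{proof}

\section{Infinitary calculi for $[0,1]_\Luk$}\label{sec:infinitary}

Finiteness of $\Gamma$ mattered above only in the final appeal to (P1). We now replace that step by one application of an infinitary rule. As in \cite{CDVS24}, let $\SL_\infty$ be $\SL$ together with
\[
\square\mathrm{Inf}\colon\qquad
\frac{\square\chi\vee(\square\alpha\imp(\square\beta)^n)\quad\text{for all } n\ge1}{\square\chi\vee(\square\alpha\imp\square\alpha*\square\beta)} .
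\]
A derivation from $\Gamma$ is now a well-ordered sequence in which each formula is an axiom, belongs to $\Gamma$, or follows from earlier ones by a rule. We write $\vdash^\infty$ for derivability.

\begin{lemma}\label{lem:limit}
If $\Theta\vDash_\Luk\square\varphi$, then $\Theta\vdash^\infty\varphi$.
\end{lemma}

\begin{proof}
Put $\alpha := \neg\square\varphi$. As $\alpha$ is rigid, $(\mathrm{R}\square)$ and (A1) give $\vdash\alpha\equiv\square\alpha$.

Let $n\ge1$. The compact set $\{u: u(\square\varphi)\le n/(n+1)\}$ is disjoint from $[\Theta]$, hence from $[\Theta_n]$ for some finite $\Theta_n\subseteq\Theta$. For $u\in[\Theta_n]$ and $c := u(\square\varphi)$ we therefore have
\[
u(\alpha)=1-c\le 1-n(1-c)=u((\square\varphi)^n).
\]
By (P1), $\Theta\vdash\alpha\imp(\square\varphi)^n$, and so $\Theta\vdash\square\varphi\vee(\square\alpha\imp(\square\varphi)^n)$.

Now $\square$Inf gives $\Theta\vdash^\infty\square\varphi\vee(\square\alpha\imp\square\alpha*\square\varphi)$, and hence $\Theta\vdash^\infty\square\varphi\vee(\alpha\imp\alpha*\square\varphi)$. Under every valuation $\alpha*\square\varphi$ has value $0$, so the last formula has the same value as $\square\varphi$. Thus $\Theta\vdash^\infty\square\varphi$, and (A1) finishes the proof.
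\end{proof}

We arrive at the strong standard completeness theorem \cite[Theorem 3.11]{CDVS24}.

\begin{theorem}\label{thm:strong}
For arbitrary $\Gamma\cup\{\varphi\}\subseteq Fm$, we have $\Gamma\vdash^\infty\varphi$ if and only if $\Gamma\vDash\varphi$.
\end{theorem}

\begin{proof}
For soundness it remains to check $\square$Inf. Let $a,b,c\in[0,1]$ satisfy $c\vee(a\imp b^n)=1$ for all $n$, with powers taken in $[0,1]_\Luk$. If $c<1$ and $b<1$, then $a\le b^n=0$ for large $n$. So $c=1$, $b=1$ or $a=0$, and in each case $c\vee(a\imp a*b)=1$.

Conversely, let $\Gamma\vDash\varphi$. Corollary \ref{cor:reduction} gives a set $\Theta$ of formulas derivable from $\Gamma$ with $\Theta\vDash_\Luk\square\varphi$. By Lemma \ref{lem:limit}, $\Theta\vdash^\infty\varphi$, whence $\Gamma\vdash^\infty\varphi$.
\end{proof}

\subsection*{Bounded universes}

Let $\vdash_k^\infty$ denote derivability in $\SLk_\infty$, the calculus $\SL_\infty$ with the schema $(W_k)$. The same argument proves \cite[Theorem 3.15]{CDVS24}.

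\begin{theorem}\label{thm:strong-k}
For arbitrary $\Gamma\cup\{\varphi\}\subseteq Fm$, we have $\Gamma\vdash_k^\infty\varphi$ if and only if $\Gamma\vDash_k\varphi$.
\end{theorem}

\begin{proof}
All axioms and rules have already been shown sound for $\vDash_k$. For completeness, apply Lemma \ref{lem:limit} to the set $\Theta$ of Corollary \ref{cor:reduction-k}.
\end{proof}

\subsection*{Variants of the calculi}

Ku\l acka's rule Inf \cite{Kulacka18} infers $\chi\vee(\alpha\imp\alpha*\beta)$ from the formulas $\chi\vee(\alpha\imp\beta^n)$, $n\ge1$. We also recover \cite[Theorem 3.12]{CDVS24}, which says that it can take the place of $\square$Inf.

\begin{corollary}
Theorems \ref{thm:strong} and \ref{thm:strong-k} remain true when $\square\mathrm{Inf}$ is replaced by $\mathrm{Inf}$.
\end{corollary}

\begin{proof}
The soundness check in Theorem \ref{thm:strong} works point by point, so it covers Inf. Completeness persists because $\square$Inf is a special case of Inf.
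\end{proof}

\begin{remark}\rm
The proofs give slightly more. One application of $\square$Inf suffices for any consequence. The completeness arguments never use (A5), so this axiom is derivable from the others. Finally, formulas were never enumerated, so all four theorems hold for a set $Prop$ of any cardinality.
\end{remark}

\begin{thebibliography}{99}\itemsep0em

\bibitem{CR15}
X.~Caicedo and R.~O. Rodríguez.
Bi-modal Gödel logic over $[0,1]$-valued Kripke frames.
{\em J. Logic Comput.}, 25:37--55, 2015.

\bibitem{CCDVR17}
D.~Castaño, C.~Cimadamore, J.~P. Díaz Varela, and L.~Rueda.
Monadic BL-algebras: the equivalent algebraic semantics of Hájek's monadic fuzzy logic.
{\em Fuzzy Sets and Systems}, 320:40--59, 2017.

\bibitem{CCDVR21}
D.~Castaño, C.~Cimadamore, J.~P. Díaz Varela, and L.~Rueda.
Completeness for monadic fuzzy logics via functional algebras.
{\em Fuzzy Sets and Systems}, 407:161--174, 2021.

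\bibitem{CDVS24}
D.~Castaño, J.~P. Díaz Varela, and G.~Savoy.
Strong standard completeness theorems for S5-modal \L ukasiewicz logics.
arXiv:2408.04757, 2024.

\bibitem{CDM00}
R.~Cignoli, I.~M.~L. D'Ottaviano, and D.~Mundici.
{\em Algebraic Foundations of Many-Valued Reasoning}.
Kluwer, 2000.

\bibitem{CMT24}
P.~Cintula, G.~Metcalfe, and N.~Tokuda.
One-variable fragments of first-order logics.
{\em Bull. Symb. Log.}, 30, 2024. arXiv:2310.15806.

\bibitem{GMT17}
S.~J. van Gool, G.~Metcalfe, and C.~Tsinakis.
Uniform interpolation and compact congruences.
{\em Ann. Pure Appl. Logic}, 168:1927--1948, 2017.

\bibitem{Hajek98}
P.~Hájek.
{\em Metamathematics of Fuzzy Logic}.
Kluwer, 1998.

\bibitem{HT06}
G.~Hansoul and B.~Teheux.
Completeness results for many-valued \L ukasiewicz modal systems and relational semantics.
arXiv:math/0612542, 2006.

\bibitem{Hay63}
L.~S. Hay.
Axiomatization of the infinite-valued predicate calculus.
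{\em J. Symbolic Logic}, 28:77--86, 1963.

\bibitem{Kulacka18}
A.~Ku\l acka.
Strong standard completeness for continuous t-norms.
{\em Fuzzy Sets and Systems}, 345:139--150, 2018.

\bibitem{Mundici11}
D.~Mundici.
{\em Advanced \L ukasiewicz Calculus and MV-algebras}.
Springer, 2011.

\bibitem{Rutledge59}
J.~D. Rutledge.
{\em A Preliminary Investigation of the Infinitely Many-Valued Predicate Calculus}.
PhD thesis, Cornell University, 1959.

\end{thebibliography}

\end{document}
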